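\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\tA}{\widetilde{\A}}
\newcommand{\tM}{\widetilde{\M}}
\newcommand{\com}{{\mathbb C}}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\mathbin{\overline\otimes}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$}

\begin{document}

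\title{Subdiagonal algebras with only four bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every subdiagonal algebra of a $\s$-finite factor
extends, with the same diagonal, to a subdiagonal algebra which is
maximal among all proper $\s$-weakly closed subalgebras. If the
diagonal is a factor, the extension has exactly four $\s$-weakly
closed bimodules. The main tool is a free product theorem for
subdiagonal algebras. If the diagonal is $\com$, an extension can
be chosen so that $H^\infty_0$ is algebraically simple and every
bounded representation is completely bounded.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics subject classification}:
46L52, 46L54, 47L75.\\
{\it Key words and phrases}: Subdiagonal algebra, Wermer
maximality, free product, simple algebra, similarity problem.}}

\section{Introduction}

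Throughout, $\M$ is a $\s$-finite von Neumann algebra and $\E$ is a
faithful normal conditional expectation of $\M$ onto a von Neumann
subalgebra $\D$. Following Arveson \cite{ar}, we call a $\s$-weakly
closed subalgebra $\A\subset\M$ {\it subdiagonal}, with {\it
diagonal} $\D$, when
\begin{enumerate}[(i)]
\item $\A\cap\A^*=\D$;
\item $\E(ab)=\E(a)\E(b)$ for $a,b\in\A$;
\item the $\s$-weak closure of $\A+\A^*$ is $\M$.
\end{enumerate}
We write $\A_0=\A\cap\ker\E$, and $\Z(\N)$ for the center of an
algebra $\N$. The model is $H^\infty\subset L^\infty({\mathbb T})$,
for which $\A_0=H^\infty_0$.

There are two notions of maximality for such an algebra. In
Arveson's sense, $\A$ is {\it maximal} if no other subdiagonal
algebra for $\E$ contains it. By \cite[Theorem 2.2.1]{ar}, this
amounts to
\begin{equation}\label{max}
 \A=\{x\in\M:\ \E(\A x\A_0)=\E(\A_0x\A)=0\}.
\end{equation}
Exel \cite{ex} showed that maximality always holds when $\E$
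preserves a finite trace. In general, if $\f=\f\circ\E$ is a faithful
normal state with modular group $\s^\f$, then
\begin{equation}\label{mod}
 \A\ \mbox{is maximal}\quad\Longleftrightarrow\quad
 \s_t^\f(\A)=\A\ \mbox{ for all real } t.
\end{equation}
The direct implication is due to Ji, Ohwada and Saito \cite{jos},
and the converse to Xu \cite{xu}. The recent preprint \cite{auto}
proves that every subdiagonal algebra is maximal. We do not use it,
but it allows the word ``maximal'' to be dropped from our hypotheses.

The second notion is stronger and is far from automatic. Call $\A$
{\it Wermer maximal} if $\A\ne\M$ and no $\s$-weakly closed algebra
lies strictly between $\A$ and $\M$. The name refers to Wermer's
theorem on the disc algebra \cite{we}; see also \cite{hs}. For
commutative $\M$ and $\D=\com$, Muhly \cite{mu} proved that a proper
$\A$ is Wermer maximal exactly when it has no zero divisors. Nakazi
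\cite{na} added that otherwise $\A$ lies in no maximal $\s$-weakly
closed subalgebra of $\M$. Noncommutative criteria were obtained for
analytic crossed products by McAsey, Muhly and Saito \cite{mms}, and
for algebras defined by flows by Solel \cite{so}. These criteria rest
on a given group action.

By an {\it extension} of $\A$ we mean a subdiagonal algebra $\tA$ of
a von Neumann algebra $\tM\supset\M$ such that $\tA\cap\M=\A$, the
diagonal of $\tA$ is again $\D$, and its expectation restricts to
$\E$. We keep the letter $\E$ for the larger expectation. Muhly's
theorem gives an obstruction to finding a commutative Wermer maximal
extension. This suggests the following question.

\smallskip\noindent{\bf Question.} {\em Does Wermer maximality
impose any restriction that is inherited by subalgebras? That is,
which subdiagonal algebras have a Wermer maximal extension?}

\smallskip\noindent
We show that there is no restriction, apart from the obvious one
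coming from the center. In fact we obtain much more than maximality:
all closed bimodules of the extension can be listed.

\begin{thm}\label{main}
Let $\A$ be a maximal subdiagonal algebra of $\M$ with diagonal
$\D$. Then $\A$ has an extension $\tA$ in the amalgamated free
product $\tM=\M*_\D(\D\ot L({\mathbb F}_\infty))$ whose $\s$-weakly
closed bimodules in $\tM$ are precisely the spaces
$$p\,\tA_0+q\,\D+r\,\tM ,$$
where $r\le q\le p$ are projections in $\Z(\D)$ and $p,r\in\Z(\M)$.
In particular:
\begin{enumerate}[\rm(i)]
\item if $\Z(\M)\cap\D=\com$, then $\tA$ is Wermer maximal;
\item if $\D$ is a factor, the only such bimodules are
 $0$, $\tA_0$, $\tA$ and $\tM$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} The algebra $\tM$ has separable predual if
$\M$ does, and $\E$ preserves a faithful normal tracial state on
$\tM$ if it does on $\M$. Taking $\M=\com$, we find in
$L({\mathbb F}_\infty)$ a finite subdiagonal algebra with diagonal
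$\com$ whose only nontrivial $\s$-weakly closed ideal is $\tA_0$. In
$H^\infty$, by contrast, every inner function generates such an
ideal.

\smallskip

The proof repeatedly adjoins to a subdiagonal algebra $\B\subset\N$
a free unitary $u$ for which both $u\N$ and $u^*\B_0$ become
analytic. Then $x\mapsto(uy)\,x\,(u^*b)$, with $y\in\N$ and
$b\in\B_0$, is a bimodule operation, and in the limit it becomes
$x\mapsto\E(yx)b$. To adjoin $u$ we need free products of subdiagonal
algebras, which are constructed in section 2. That construction is
the operator algebraic form of the order on a free product of groups
found by Dicks and \v{S}uni\'c \cite{ds}. The study of subdiagonal
algebras within free probability was proposed, following Arveson, in
\cite{bl}. Section 3 proves Theorem \ref{main}. Section 4 treats norm
closed and non-closed bimodules and the similarity problem when
$\D=\com$.

Our results are existence theorems. In particular, section 4 does
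not settle whether every contractive representation of an {\it
arbitrary} subdiagonal algebra is completely contractive; see
\cite{pr,log} for that problem.

\section{Free products of subdiagonal algebras}

We begin with two observations, used several times below. First,
let $\A\supset\D$ be an algebra on which $\E$ is multiplicative. Then
condition (i) of the definition holds. Indeed, if $x\in\A\cap\A^*$
and $y=x-\E(x)$, then $\E(y^*y)=\E(y^*)\E(y)=0$, so $y=0$. Second,
suppose a subdiagonal algebra $\tA\subset\tM$ contains a maximal
subdiagonal algebra $\A\subset\M$, and that their expectations agree
on $\M$ and have the same range. Then $\tA\cap\M$ is subdiagonal in
$\M$, and so it equals $\A$.

Fix a faithful normal state $\psi$ on $\D$ and a totally ordered set
$I$. For $i\in I$ let $\E_i:\M_i\to\D$ be a faithful normal
conditional expectation, and put $\M_i^\circ=\ker\E_i$. We recall
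the properties of the amalgamated free product $(\M,\E)$; see
\cite{vo,ue}. The algebra $\M$ is generated by the $\M_i$, and
$\E:\M\to\D$ is a faithful normal conditional expectation extending
each $\E_i$. It vanishes on all {\it reduced words}
$$x_1\cdots x_n,\qquad n\ge1,\quad x_k\in\M_{i_k}^\circ,\quad
 i_k\ne i_{k+1}.$$
These words and $\D$ span a $\s$-weakly dense $*$-subalgebra. The
modular group of $\f=\psi\circ\E$ restricts on $\M_i$ to that of
$\psi\circ\E_i$. The construction is associative.

Now let $\A_i$ be subdiagonal in $\M_i$, and set
$$\A_i^{+1}=\A_i\cap\ker\E_i,\qquad \A_i^{-1}=(\A_i^{+1})^* .$$
Both spaces are algebras and $\D$-bimodules, and their sum is
$\s$-weakly dense in $\M_i^\circ$. A {\it signed word} is a reduced
word $w=x_1\cdots x_n$ given together with indices $i_k$ and signs
$\e_k=\pm1$ such that $x_k\in\A_{i_k}^{\e_k}$. Put $s(i,j)=1$ if
$i<j$ and $s(i,j)=-1$ if $i>j$. As in \cite{ds}, the {\it weight} of
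$w$ is
\begin{equation}\label{weight}
 \nu(w)=\sum_{k=1}^n\e_k+\sum_{k=1}^{n-1}s(i_k,i_{k+1}).
\end{equation}
It is an odd integer, and $\nu(w^*)=-\nu(w)$. Multiplying a signed
word by an element of $\D$, on either side, gives a signed word of
the same weight. Let $\W$ be the $\s$-weakly closed linear span of
the signed words of positive weight. It is a $\D$-bimodule contained
in $\ker\E$.

\begin{thm}\label{free}
The space $\A=\D+\W$ is a subdiagonal algebra of $\M$ which contains
every $\A_i$, and $\A_0=\W$. If all the $\A_i$ are maximal, then $\A$
is maximal and $\A\cap\M_i=\A_i$.
\end{thm}

The main point is to show that $\W$ is an algebra. Unlike in a group,
the product of two letters of opposite signs may have positive,
negative and diagonal components at once.

\begin{lem}\label{product}
If $w,w'$ are signed words with $\nu(w)+\nu(w')\ge2$, then
$ww'\in\W$.
\end{lem}

\pf Put $m=\nu(w)+\nu(w')$. We use induction on the sum of the two
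lengths. If the last letter of $w$ and the first letter of $w'$ have
different indices, then $ww'$ is a signed word of weight $m\pm1\ge1$.

Otherwise write $w=w_1x$ and $w'=yw_2$, where $x\in\A_i^{\e}$,
$y\in\A_i^{\e'}$, and $w_1,w_2$ may be empty. For $t\in\A_i^\eta$,
the product $w_1tw_2$ is a signed word, and by (\ref{weight})
\begin{equation}\label{merge}
 \nu(w_1tw_2)=m-\e-\e'+\eta .
\end{equation}
If $\e=\e'$, then $xy\in\A_i^\e$, and (\ref{merge}) shows that $ww'$
has weight $m-\e\ge1$.

Assume that $\e=-\e'$, and put $d=\E(xy)$. The element $xy-d$ is a
$\s$-weak limit of sums $t_++t_-$ with $t_\pm\in\A_i^{\pm1}$. By
(\ref{merge}), the words $w_1t_\pm w_2$ have weights $m\pm1\ge1$.
Hence $w_1(xy-d)w_2\in\W$, and it remains to consider $w_1dw_2$.

The words $w_1,w_2$ are not both empty, since that would give $m=0$.
If exactly one is empty, then $w_1dw_2$ is a signed word of weight
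$m\pm1\ge1$. If neither is empty, let $j$ be the last index of $w_1$
and $l$ the first index of $w_2$. Then
$$\nu(w_1d)+\nu(w_2)=m-s(j,i)-s(i,l).$$
When $j=l$, the right side is $m$ and the induction hypothesis
applies. When $j\ne l$, the product $w_1dw_2$ is a signed word of
weight
$$m-\big[s(j,i)+s(i,l)-s(j,l)\big].$$
The bracket equals $\pm1$, because $s(j,i)=s(i,l)$ forces $s(j,l)$
to have the same value. So this weight is positive too. \cqd

\smallskip

\noindent{\it Proof of Theorem \ref{free}.} Lemma \ref{product} and
the separate $\s$-weak continuity of multiplication give
$\W\W\subset\W$. Thus $\A$ is an algebra, $\E$ is multiplicative on
it, and $\A_0=\W$. It is $\s$-weakly closed, being the set of $x$
with $x-\E(x)\in\W$. It contains $\A_i$, since a letter from
$\A_i^{+1}$ has weight $1$.

No weight is zero, so each signed word belongs to $\A$ or to $\A^*$.
Approximating one letter at a time, we see that every reduced word
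lies in the $\s$-weakly closed span of the signed words. Hence
$\A+\A^*$ is $\s$-weakly dense, and $\A$ is subdiagonal.

Suppose the $\A_i$ are maximal. By (\ref{mod}), $\s_t^\f$ preserves
$\D$ and each $\A_i^{\pm1}$. It therefore maps signed words to signed
words of the same weight, and so preserves $\A$. By (\ref{mod})
again, $\A$ is maximal. The equality $\A\cap\M_i=\A_i$ follows from
the second observation above. \cqd

\section{The proof}

We first describe one step of the construction. Let
$\T=\D\ot L^\infty({\mathbb T})$, with the expectation onto $\D$
given by integration. The $\s$-weakly closed span of the elements
$d\otimes z^m$, $d\in\D$, $m\ge0$, is a subdiagonal algebra of $\T$,
and it is maximal by (\ref{mod}). The unitary $1\otimes z$ commutes
with $\D$ and is fixed by the modular group.

Let $\B$ be a maximal subdiagonal algebra of $\N$ with diagonal $\D$.
Take two copies $\T^-,\T^+$ of $\T$, and let $u\in\T^-$ and
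$v\in\T^+$ be the copies of $1\otimes z$. Form
$$\N^+=\T^-*_\D\N*_\D\T^+ ,$$
with the factors ordered as written. Let $\B^+\subset\N^+$ be the
maximal subdiagonal algebra provided by Theorem \ref{free}. We call
$(\N^+,\B^+)$ the {\it free extension} of $(\N,\B)$.

\begin{lem}\label{step}
For every $m\ge1$, the four spaces
$$u^m\N,\qquad u^{-m}\B_0,\qquad \N v^m,\qquad \B_0v^{-m}$$
are contained in $(\B^+)_0$.
\end{lem}

\pf Let $x$ be a letter from $\N$ of sign $\e$. By (\ref{weight}),
$u^mx$ and $xv^m$ have weight $2+\e\ge1$. For $d\in\D$, the letters
$u^md$ and $dv^m$ have weight $1$. Since $\B_0^*+\D+\B_0$ is
$\s$-weakly dense in $\N$, this gives the first and third
inclusions. For $b\in\B_0$, the words $u^{-m}b$ and $bv^{-m}$ have
weight $1$. \cqd

\smallskip

Now let $\M$ and $\A$ be as in Theorem \ref{main}. Let $\tM$ be the
free product over $\D$ of $\M$ and of copies $\T_k^-,\T_k^+$ of $\T$,
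$k\ge0$, with unitaries $u_k,v_k$. Thus
$\tM=\M*_\D(\D\ot L({\mathbb F}_\infty))$. Put $\f=\psi\circ\E$ on
$\tM$. Let $\N_k$ be generated by $\M$ and the $\T_j^\pm$ with $j<k$.
Starting from $\B^{(0)}=\A$, define $\B^{(k)}\subset\N_k$ by
requiring that $(\N_{k+1},\B^{(k+1)})$ be the free extension of
$(\N_k,\B^{(k)})$. Finally, let $\tA$ be the $\s$-weak closure of
$\bigcup_k\B^{(k)}$.

By separate continuity, $\tA$ is an algebra on which $\E$ is
multiplicative. The closure of $\tA+\tA^*$ contains every $\N_k$, so
$\tA$ is subdiagonal. Each $\B^{(k)}$ is $\s^\f$-invariant, hence so
is $\tA$. By (\ref{mod}), $\tA$ is maximal. Also $\tA\cap\M=\A$, so
$\tA$ is an extension of $\A$. Since $\E$ is normal,
$\bigcup_k\B^{(k)}_0$ is $\s$-weakly dense in $\tA_0$.

\begin{lem}\label{mix}
Let $(w_k)$ be one of the sequences $(u_k)$, $(u_k^*)$, $(v_k)$.
Then $w_kyw_k^*\to\E(y)$ $\s$-weakly for every $y\in\tM$.
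Consequently $\Z(\tM)=\Z(\M)\cap\D$.
\end{lem}

\pf Since $w_k$ commutes with $\D$, we may assume that $\E(y)=0$.
Write $\|x\|_2=\f(x^*x)^{1/2}$. The unitary $w_k$ is fixed by
$\s^\f$, so conjugation by it preserves $\f$ and $\|\cdot\|_2$.

Let $c,y'\in\N_j$ with $\E(y')=0$, and let $k\ge j$. Split $c^*$ as
$\E(c^*)+(c^*-\E(c^*))$. This writes $c^*w_ky'w_k^*$ as a sum of two
reduced words in the free product $\N_{k+1}$, so $\f$ vanishes on it.
Therefore
$$|\f(c^*w_kyw_k^*)|\le\|c\|_2\,\|y-y'\|_2,\qquad k\ge j.$$
The union of the $\N_j$ is dense for $\|\cdot\|_2$, and $\E$ is
contractive for this norm. So, taking $j$ large, we can make
$\|y-y'\|_2$ as small as we wish. Hence $\f(c^*w_kyw_k^*)\to0$ for
all $c\in\bigcup_j\N_j$. The functionals $\f(c^*\,\cdot)$ form a
subspace of the predual which separates the points of $\tM$, and is
therefore norm dense. As the sequence $(w_kyw_k^*)$ is bounded, the
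first assertion follows.

If $y\in\Z(\tM)$, we obtain $y=\E(y)$, so $y\in\Z(\M)\cap\D$.
Conversely, an element of $\Z(\M)\cap\D$ commutes with $\M$ and with
all the $\T_k^\pm$. \cqd

\begin{lem}\label{absorb}
Let $\X\subset\tM$ be a $\s$-weakly closed $\tA$-bimodule, and let
$x\in\X$, $y\in\tM$, $a\in\tA_0$. Then
$$\E(yx)\,a,\qquad \E(ax)\,y,\qquad y\,\E(xa)$$
all belong to $\X$.
\end{lem}

\pf The three expressions are separately $\s$-weakly continuous in
$y$ and $a$. So we may assume that $y\in\N_j$ and $a\in\B_0^{(j)}$
for some $j$. For $k\ge j$, Lemma \ref{step} shows that $u_ky$,
$u_k^*a$, $yv_k$ and $av_k^*$ lie in $\tA$. Thus $\X$ contains
$$(u_ky)\,x\,(u_k^*a),\qquad (u_k^*a)\,x\,(u_ky),\qquad
 (yv_k)\,x\,(av_k^*).$$
By Lemma \ref{mix}, these sequences converge $\s$-weakly to the three
required elements. \cqd

\smallskip

\noindent{\it Proof of Theorem \ref{main}.} The spaces listed in the
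theorem are clearly $\s$-weakly closed bimodules. Conversely, let
$\X$ be such a bimodule.

We first find $r$. The closed span of all two-sided ideals of $\tM$
contained in $\X$ has the form $r\tM$, where $r$ is a central
projection. By Lemma \ref{mix}, $r\in\Z(\M)\cap\D$. We claim that
\begin{equation}\label{ideal}
 d\in\D\ \mbox{ and }\ \big(d\tM\subset\X\ \mbox{ or }\
 \tM d\subset\X\big)\quad\Longrightarrow\quad d\in r\tM .
\end{equation}
Indeed, for $y,y'\in\N_k$ we have
$$ydy'=(yv_k)(dv_k^*y')=(yu_k^*d)(u_ky'),$$
and $yv_k,\,u_ky'\in\tA$. So either hypothesis gives
$\tM d\tM\subset\X$, which proves (\ref{ideal}).

By Lemma \ref{absorb} and (\ref{ideal}), $\E(ax)$ and $\E(xa)$ belong
to $r\tM$ whenever $x\in\X$ and $a\in\tA_0$. Hence both vanish when
$x\in(1-r)\X$. Since $(1-r)\X$ is a bimodule, each of its elements
satisfies $\E(\tA x\tA_0)=\E(\tA_0x\tA)=0$. As $\tA$ is maximal,
(\ref{max}) gives
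\begin{equation}\label{upper}
 (1-r)\X\subset\tA .
\end{equation}

Next we find $p$. The set $\{d\in\D: d\tA_0\subset\X\}$ is a
$\s$-weakly closed two-sided ideal of $\D$. It therefore equals $p\D$
for a projection $p\in\Z(\D)$. For $x\in\X$, Lemma \ref{absorb} gives
$\E(x^*x)\in p\D$. So $\E\big((1-p)x^*x(1-p)\big)=0$, that is,
$x(1-p)=0$. Apply this to the elements of
$$u_kp\N_k=pu_k\N_k\subset p\tA_0\subset\X .$$
We get $p\N_k(1-p)=0$ for all $k$, so $p$ is central in $\tM$. We
have shown that
\begin{equation}\label{lower}
 p\tA_0\subset\X\subset p\tM .
\end{equation}

Finally, $\X\cap\D$ is a $\s$-weakly closed ideal of $\D$, say $q\D$
with $q\in\Z(\D)$, and $r\le q\le p$. Let $x\in\X$ and put
$x'=(1-r)x$. By (\ref{upper}) and (\ref{lower}),
$x'-\E(x')\in p\tA_0\subset\X$. It follows that
$\E(x')\in\X\cap\D=q\D$. Thus
$x\in p\tA_0+q\D+r\tM$. The reverse inclusion is clear from the
definitions of $p$, $q$ and $r$.

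Assertion (ii) is now immediate. For (i), a $\s$-weakly closed
algebra containing $\tA$ is a bimodule with $p=q=1$ and $r=0$ or $1$.
Moreover $\tA\ne\tM$, since $\E(u_0u_0^*)\ne\E(u_0)\E(u_0^*)$. \cqd

\section{A refinement}

At the level of the norm, $H^\infty$ is not maximal: the algebra
$H^\infty+C$ lies between it and $L^\infty$ \cite{sa}. The disc
algebra also has bounded representations which are not completely
bounded \cite{pi1}. When $\D=\com$, continuing our construction up to
the first uncountable ordinal $\omega_1$ produces subdiagonal
algebras with neither of these features. In this section $\E$ is a
state, and we denote it by $\f$.

\begin{thm}\label{norm}
Every maximal subdiagonal algebra $\A\subset\M$ with diagonal $\com$
has an extension $\tA\subset\tM$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Every nonzero $\tA$-bimodule in $\tM$, closed or not, contains
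 $\tA_0$. In particular, $\tA_0$ is a simple algebra and is the only
 nontrivial two-sided ideal of $\tA$.
\item The only norm closed $\tA$-bimodules in $\tM$ are $0$, $\tA_0$,
 $\tA$ and $\tM$. In particular, $\tA$ is maximal among the proper
 norm closed subalgebras of $\tM$.
\item Every bounded unital homomorphism $\pi:\tA\to B(H)$ satisfies
 $\|\pi\|_{cb}\le3\|\pi\|^5$ and is similar to a completely
 contractive one. If $\pi$ is contractive, it is completely
 contractive.
\end{enumerate}
If $\f$ is a trace on $\M$, it is a trace on $\tM$.
\end{thm}

The algebra $\tM$ constructed below is $\s$-finite, but its predual
is not separable. We do not know whether this can be avoided. Two
lemmas are needed. The first is Powers' averaging argument \cite{po}.

\begin{lem}\label{powers}
Let $(\N^+,\B^+)$ be the free extension of $(\N,\B)$, with $\D=\com$,
and let $w$ be one of $u$, $u^*$, $v$. Then for every $y\in\N$,
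$$\lim_{n\to\infty}\Big\|\frac1n\sum_{m=1}^nw^myw^{-m}-\f(y)1\Big\|
 =0.$$
\end{lem}

\pf We may assume that $\f(y)=0$. In $L^2(\N^+,\f)$, let $e$ be the
projection onto the closed span of the reduced words whose first
letter is in $\N$. The range of $1-e$ is spanned by $1$ and the other
reduced words, so $(1-e)y(1-e)=0$. For $m\ne0$, the unitary $w^m$
maps the range of $e$ into that of $1-e$. Hence the projections
$w^mew^{-m}$ are mutually orthogonal. Write $y=ey+(1-e)ye$. The
conjugates of the first term have orthogonal ranges, and those of the
second have orthogonal supports. Therefore
$\|\sum_{m=1}^nw^myw^{-m}\|\le2\sqrt n\,\|y\|$. \cqd

\smallskip

For the second lemma we need another kind of extension. Let $\R$ be
the ${\rm II}_1$ factor generated by unitaries $U,V$ with
$UV=\lambda VU$, where $|\lambda|=1$ and $\lambda$ is not a root of
unity. Let $\P=L^\infty({\mathbb T})\ot\R$, with its natural trace
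$\tau$, and let $\theta=z\otimes1$. Let $\C$ be the $\s$-weakly
closed span of the monomials $\theta^lU^mV^n$ with $(l,m,n)\ge0$ in
the lexicographic order. Then $\C$ is subdiagonal in $\P$ with
diagonal $\com$, the unitary $\theta$ is central, and
$\theta\R\subset\C_0$.

Given a maximal subdiagonal algebra $\B\subset\N$ with diagonal
$\com$, put $\N^\sharp=\N\ot\P$. Let $\B^\sharp$ be the $\s$-weak
closure of
$$\B_0\otimes\P+1\otimes\C ,$$
the tensor product being algebraic. This sum is an algebra in which
$\B_0\otimes\P$ is an ideal, so $\f\otimes\tau$ is multiplicative on
it. Together with its adjoint it spans a $\s$-weakly dense subspace,
and it is invariant under the modular group $\s^\f\otimes{\rm id}$.
Thus $\B^\sharp$ is a maximal subdiagonal algebra extending $\B$. We
identify $\N$ and $\P$ with their copies in $\N^\sharp$.

The next factorization adapts the one Pisier \cite{pi2} used for
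$C^*$-algebras with commuting matrix subalgebras. The role of
$\theta$ is to make all the factors analytic.

\begin{lem}\label{length}
Every $x\in M_n(\B_0)$ can be written as
$$x=\Delta_1F\Delta_2F\Delta_3F^*\Delta_4F^*\Delta_5 ,$$
where $F$ is a scalar unitary matrix, the $\Delta_k$ are diagonal
matrices with entries in $\B^\sharp$, and
$\prod_k\|\Delta_k\|=\|x\|$.
\end{lem}

\pf Choose a unital system of matrix units $(e_{kl})$ in $\R$,
indexed by the integers modulo $n$. Let $\zeta$ be a primitive $n$-th
root of unity, and put
$$S=\sum_ke_{k+1,k},\qquad Z=\sum_k\zeta^ke_{kk},\qquad
 F=\frac1{\sqrt n}\big[\zeta^{-kl}\big],\qquad
 X=\sum_{k,l}x_{kl}\otimes e_{kl}.$$
Then $X\in\B_0\otimes\P$ and $\|X\|=\|x\|$. The $(i,m)$ entry of
$F\diag(Z^l)F$ is $e_{i+m,i+m}$. So the $(i,m)$ entry of
$$Y=\diag(S^{-i})\,F\diag(Z^l)F\,\diag(S^m)$$
is $S^{-i}e_{i+m,i+m}S^m=e_{mi}$. Since
$\sum_me_{mi}Xe_{jm}=x_{ij}\otimes1$, we obtain
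$x=Y\diag(X,\dots,X)Y^*$. As $\theta$ is central in $\N^\sharp$, we
may take
$$\Delta_1=\diag(\theta S^{-i}),\quad
 \Delta_2=\diag(\theta Z^{l}),\quad
 \Delta_3=\diag(\theta^{-4}S^mXS^{-m}),$$
$$\Delta_4=\diag(\theta Z^{-l}),\quad
 \Delta_5=\diag(\theta S^{j}).$$
The entries of $\Delta_3$ lie in $\B_0\otimes\P$. Those of the other
four matrices are unitaries in $\theta\R\subset\C$. \cqd

\smallskip

\noindent{\it Proof of Theorem \ref{norm}.} We define pairs
$(\N_\alpha,\B^{(\alpha)})$ for $\alpha\le\omega_1$, starting from
$(\M,\A)$. At a successor ordinal $\alpha+1$ we take the free
extension of $(\N_\alpha^\sharp,(\B^{(\alpha)})^\sharp)$, and we
denote its two unitaries by $u_\alpha,v_\alpha$. All inclusions
respect the states and their modular groups. At a limit ordinal we
take the von Neumann algebra generated by the union in the GNS
representation of the limit state. That state is faithful, and its
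modular group extends the previous ones. We let $\B^{(\alpha)}$ be the
$\s$-weak closure of the union of the earlier subdiagonal algebras.
As in section 3, it is subdiagonal and maximal. Each step preserves
traciality.

Put $\tM=\N_{\omega_1}$ and $\tA=\B^{(\omega_1)}$. Then
$\tA\cap\N_\alpha=\B^{(\alpha)}$ for all $\alpha$. Any $x\in\tM$ is
an $L^2$-limit of a sequence from
$\bigcup_{\alpha<\omega_1}\N_\alpha$, so it lies in the $L^2$-closure
of a single $\N_\alpha$ with $\alpha<\omega_1$. By Takesaki's theorem
\cite{ta} there is a $\f$-preserving normal conditional expectation
onto $\N_\alpha$. It induces the orthogonal projection onto that
closure, so it fixes $x$. Consequently
$$\tM=\bigcup_{\alpha<\omega_1}\N_\alpha,\qquad
 \tA_0=\bigcup_{\alpha<\omega_1}\B_0^{(\alpha)},$$
and no closures are needed.

(i) Let $x\ne0$ belong to a bimodule $\X$. Choose $\alpha\ge1$ with
$x\in\N_\alpha$, and a unitary $b\in\B^{(\alpha)}_0$, for instance
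the first copy of $\theta$. By Lemma \ref{step},
$$c=\sum_{m=1}^n(u_\alpha^mx^*)\,x\,(u_\alpha^{-m}b)
 =\Big(\sum_{m=1}^nu_\alpha^mx^*xu_\alpha^{-m}\Big)b$$
belongs to $\X$. Since $\f(x^*x)>0$, Lemma \ref{powers} shows that
$c$ is invertible in $\tM$ for large $n$. Given $a\in\tA_0$, choose
$\beta<\omega_1$ with $c^{-1}\in\N_\beta$ and $a\in\B_0^{(\beta)}$.
Then
$$a=(u_\beta c^{-1})\,c\,(u_\beta^*a)\in\X .$$
The assertions on ideals follow because $\tA=\com1+\tA_0$.

(ii) Let $\X\ne0$ be a norm closed bimodule. If $\X\subset\tA$, then
$\X$ is $\tA_0$ or $\tA$ by (i). Otherwise (\ref{max}) gives $x\in\X$
and $a\in\tA_0$ such that $\f(ax)\ne0$ or $\f(xa)\ne0$. Given
$y\in\tM$, choose $\alpha<\omega_1$ with $x,a,y\in\N_\alpha$. By
Lemma \ref{step}, the averages
$$\frac1n\sum_{m=1}^n(u_\alpha^{-m}a)\,x\,(u_\alpha^my)
 \qquad\mbox{and}\qquad
 \frac1n\sum_{m=1}^n(yv_\alpha^m)\,x\,(av_\alpha^{-m})$$
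lie in $\X$. By Lemma \ref{powers}, they converge in norm to
$\f(ax)y$ and $\f(xa)y$. Thus $y\in\X$, and $\X=\tM$.

(iii) Every $x\in M_n(\tA_0)$ has its entries in some
$\B_0^{(\alpha)}$. Lemma \ref{length} therefore gives
$$\big\|[\pi(x_{ij})]\big\|\le\|\pi\|^5\|x\| .$$
A general $x\in M_n(\tA)$ is the sum of the scalar matrix
$[\f(x_{ij})]$, of norm at most $\|x\|$, and an element of
$M_n(\tA_0)$ of norm at most $2\|x\|$. Hence
$\|\pi\|_{cb}\le1+2\|\pi\|^5\le3\|\pi\|^5$. By Paulsen's theorem
\cite{pa}, every completely bounded unital homomorphism into $B(H)$
is similar to a completely contractive one.

If $\|\pi\|=1$, the displayed estimate says that $\pi$ is completely
contractive on $\tA_0$. Meyer's theorem \cite{me} states that a
completely contractive homomorphism on an operator algebra not
containing the identity operator remains so when it is extended
unitally. Hence $\pi$ is completely contractive on
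$\tA=\com1+\tA_0$. \cqd

\end{document}
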